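\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem*{thmstar}{Theorem $\star$}

\title{An elementary proof of equidistribution under diagonal endomorphisms of the 2-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be an ergodic $(\times p,\times p)$ invariant measure on $\mathbb{T}^2$ whose dimension drops under some non-principal projection. Algom determined the limiting distribution of $\mu$ typical orbits under $(\times m,\times p)$ and $(\times m,\times n)$, for $m>n>p$ with $m$ and $n$ independent of $p$. We give a short proof of his theorem, which only needs the marginals of $\mu$ to have positive entropy. We bound a Riesz product as if long blocks of base $p$ digits were independent, and transfer the bound to $\mu$ by the Shannon--McMillan--Breiman theorem. No sceneries, conditional measures or martingale limit theorems are used. Host's theorem on the circle is not assumed, and follows as a special case.
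\end{abstract}

\section{Introduction}
For an integer $p\geq 2$ write $T_p(x)=px \bmod 1$, and let $\lambda$ be the Lebesgue measure on $\mathbb{T}=\mathbb{R}/\mathbb{Z}$, which we identify with $[0,1)$. Integers $m,p\geq 2$ are called independent, in symbols $m\not\sim p$, when $\log p/\log m$ is irrational. The results below are two dimensional versions of Host's theorem.

\begin{thmstar}
If $m\not\sim p$, then almost every point of an ergodic $T_p$ invariant measure of positive entropy equidistributes for $\lambda$ under $T_m$.
\end{thmstar}

The first cases, for Cantor measures, go back to Cassels \cite{Cassels} and Schmidt \cite{Schmidt}. Host \cite{Host95} treated coprime $m$ and $p$, Lindenstrauss \cite{Lind} the case where $p$ divides no power of $m$, and Hochman and Shmerkin \cite{HS} the general case. Hochman \cite{HochShort} later found a short Fourier analytic proof. In higher dimensions we mention the following work.
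\begin{enumerate}
\item Meiri and Peres \cite{MP} and Host \cite{Host00} obtained analogues for pairs of toral endomorphisms under coprimality assumptions.

\item Hochman has extended Theorem $\star$ to totally irreducible toral endomorphisms; see the account in (\cite{HochDense}, Section 1.4). Diagonal maps are not of this type.

\item Algom studied $T_m\times T_n$ orbits of typical points of $T_p\times T_p$ invariant measures, first for measures on the diagonal \cite{AlgomSim} and then in the generality of Theorem \ref{Theorem main} below \cite{Algom}.
\end{enumerate}

All measures on $\mathbb{T}$ and $\mathbb{T}^2$ are Borel probability measures. We call $\mu$ pointwise generic for $\rho$ under $T$ if $\frac1N\sum_{k<N}\delta_{T^kz}\to\rho$ weak-* for $\mu$ almost every $z$. Put $\dim\mu=\inf\{\dim_H A:\mu(A)>0\}$, and let $P_1,P_2$ be the coordinate projections. A non-principal projection is a map $\pi(x,y)=\alpha x+\beta y$ with $\alpha\beta\neq 0$. Our aim is a simple proof of the main theorem of \cite{Algom}.

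\begin{theorem}[\cite{Algom}, Theorem 1.1] \label{Theorem main}
Suppose that $\mu$ is an ergodic $T_p\times T_p$ invariant measure, and that
\begin{equation} \label{Eq drop}
\dim\pi\mu<\dim\mu \quad\text{for some non-principal projection } \pi.
\end{equation}
Let $m>p$ be independent of $p$.
\begin{enumerate}
\item Under $T_m\times T_p$, the measure $\mu$ is pointwise generic for $\lambda\times P_2\mu$.
\item Under $T_m\times T_n$, where $m>n>p$ and $n\not\sim p$, it is pointwise generic for $\lambda\times\lambda$.
\end{enumerate}
\end{theorem}

We use \eqref{Eq drop} only to see that the entropies $h(P_1\mu)$ and $h(P_2\mu)$ are positive. Both parts then follow from one statement about exponential sums. Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$.

\begin{theorem} \label{Theorem sums}
Let $\mu$ be an ergodic $T_p\times T_p$ invariant measure with $h(P_1\mu)>0$, and let $m>n\geq 1$ be integers with $m\not\sim p$. Then for all $a,b\in\mathbb{Z}$ with $a\neq 0$,
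\begin{equation*}
\frac1N\sum_{k=0}^{N-1}e(am^kx+bn^ky)\longrightarrow 0\quad\text{for $\mu$ almost every }(x,y).
\end{equation*}
\end{theorem}

Theorem $\star$ is the case where $b=0$ and $\mu$ lives on the $x$-axis. Note also that Theorem \ref{Theorem sums} asks for no dimension dropping projection; such a projection need not exist \cite{AlgomNoDrop}. The paper \cite{Algom} has a second theorem, on self similar measures, which we do not discuss.

Let us compare the method with the earlier ones. The proof in \cite{Algom} slices $\mu$ along the fibers of $\pi$, studies the slices through the theory of ergodic fractal distributions, and applies the results of \cite{AlgomSim} and \cite{HS}. A separate argument is needed when the scenery flow has an eigenvalue resonating with $\log m$. On the circle, the proof in \cite{HochShort} avoids sceneries. It uses the natural extension and the non-atomicity of its conditional measures given the past, the law of large numbers for martingale differences, and a suspension argument that describes the joint distribution of these conditional measures and an irrational rotation.

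We need none of these tools. If the averages of $f_k=\cos 2\pi(am^kx+bn^ky+\phi)$ have positive upper limit, then for small $\delta>0$ the Riesz product $\prod_{k<N}(1+\delta f_k)$ is exponentially large for infinitely many $N$. To rule this out, cut the base $p$ digits of $(x,y)$ into blocks of length $L$.
\begin{enumerate}
\item If the blocks are drawn independently, with suitable weights, then the mean of the product grows by a bounded factor per block, on average. The bound does not depend on $L$.
\item By the Shannon--McMillan--Breiman theorem, passing from independent blocks back to $\mu$ costs a factor $e^{o(L)}$ per block, on average.
\end{enumerate}
Letting $L\to\infty$ shows that the product grows subexponentially. An irrational rotation appears in the first step, but it acts on the dilates of one fixed, finitely supported measure. It never interacts with the dynamics of $\mu$, so no spectral question arises. The second coordinate adds only one line to the proof, because $n<m$ makes $bn^ky$ a phase that is essentially determined by the earlier blocks.

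The separate ingredients are known. Averaging a Fourier transform over dilations is the device of (\cite{HochShort}, Section 3), in the spirit of Kaufman \cite{Kaufman}. Applying an averaged estimate block by block along an irrational rotation is an idea of Peres and Shmerkin \cite{PS}. Riesz products are a classical tool for lacunary series \cite{Zygmund}. They were used for normal numbers by Brown, Moran and Pearce \cite{BMP}, there as the measure from which the point is drawn. The likelihood ratio bound behind the second step is standard in information theory; see Algoet and Cover \cite{AC}. We have not seen them combined in this way to prove Theorem $\star$ or its extensions.

\medskip
\textbf{Organization} Section \ref{Section pre} lists the textbook facts we use and shows that \eqref{Eq drop} forces the marginals to have positive entropy. Theorem \ref{Theorem sums} is proved in Section \ref{Section sums}, and Theorem \ref{Theorem main} is deduced in Section \ref{Section main}.

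\section{Preliminaries} \label{Section pre}

\subsection{Three classical limit theorems}
For $z$ in $[0,1)$ or $[0,1)^2$, let $D_r(z)$ be the half-open $p$-adic interval or square of side $p^{-r}$ containing $z$. Logarithms are natural. The following can be found in \cite{Petersen}.
\begin{enumerate}
\item (Shannon--McMillan--Breiman) If $\nu$ is invariant and ergodic under $T_p$ or $T_p\times T_p$, with entropy $h(\nu)$, then
\begin{equation} \label{Eq SMB}
-\frac1r\log\nu(D_r(z))\longrightarrow h(\nu)\quad\text{almost everywhere and in }L^1(\nu).
\end{equation}

\item (Birkhoff) For any map preserving a probability measure, the ergodic averages of $f\in L^1$ converge almost everywhere to a function with the same integral as $f$. In the ergodic case the limit is constant.

\item (Weyl) If $\gamma$ is irrational and $F$ is continuous on $[0,1]$, then $\frac1J\sum_{j<J}F(j\gamma\bmod 1)\to\int_0^1F$.
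\end{enumerate}
The marginals of an ergodic $T_p\times T_p$ invariant measure are factors of it. They are therefore ergodic, and \eqref{Eq SMB} applies to them too.

\subsection{Dimension drop and the entropy of the marginals}
We use the product inequality $\dim_H(E\times A)\leq\overline{\dim}_BE+\dim_HA$, where $\overline{\dim}_B$ is the upper box dimension (\cite{Falconer}, Chapter 7).

\begin{Claim} \label{Claim marginals}
If an ergodic $T_p\times T_p$ invariant measure $\mu$ satisfies \eqref{Eq drop}, then $h(P_1\mu)>0$ and $h(P_2\mu)>0$.
\end{Claim}
\begin{proof}
Suppose $h(P_1\mu)=0$; the other case is symmetric. Let $\epsilon>0$ and let $A$ be a Borel set with $\pi\mu(A)>0$. By \eqref{Eq SMB}, the sets
\begin{equation*}
E_\ell=\{x:\ P_1\mu(D_r(x))\geq p^{-\epsilon r}\text{ for all }r\geq\ell\}
\end{equation*}
increase to a set of full $P_1\mu$ measure. So $F=P_1^{-1}E_\ell\cap\pi^{-1}A$ has positive $\mu$ measure for some $\ell$. For each $r\geq \ell$ the set $E_\ell$ meets at most $p^{\epsilon r}$ of the $p$-adic intervals of length $p^{-r}$, whence $\overline{\dim}_BE_\ell\leq\epsilon$. The linear map $(P_1,\pi)$ is invertible and sends $F$ into $E_\ell\times A$. Thus $\dim\mu\leq\dim_HF\leq\epsilon+\dim_HA$. Taking the infimum over $\epsilon$ and $A$ contradicts \eqref{Eq drop}.
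\end{proof}

\section{On the proof of Theorem \ref{Theorem sums}} \label{Section sums}
We may assume that $m>p$, and in particular that $m\geq 3$. Indeed, restricting $k$ to the residue class $c$ modulo $d$ replaces $(m,n,a,b)$ by $(m^d,n^d,am^c,bn^c)$. Fix $s\in(0,1)$ and then $\delta\in(0,\frac12)$ such that
\begin{equation*}
s\log p<h(P_1\mu),\qquad 1+\delta<p^{s/4}.
\end{equation*}
Let $L\geq 1$ be an integer and put $B=p^L$. At the end we let $L\to\infty$, and then $\delta\to0$.

\subsection{Weights on blocks of digits}
Expand both coordinates of $z=(x,y)\in[0,1)^2$ in base $B$:
\begin{equation*}
z=\sum_{j\geq0}B^{-j}w_j,\qquad w_j=w_j(z)=(u_j,v_j)\in\Big\{0,\frac1B,\dots,\frac{B-1}B\Big\}^2.
\end{equation*}
Precisely, $w_0(z)$ is the lower left corner of $D_L(z)$, and $w_j=w_0\circ(T_p\times T_p)^{jL}$. Let $W$ be the set of values that $w_0$ takes with positive probability. By invariance, almost surely every block $w_j$ lies in $W$. We first lower the probabilities of the blocks slightly, so that no narrow vertical strip is heavy.

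\begin{Claim} \label{Claim weights}
There are weights $q=q_L:W\to(0,1]$ such that:
\begin{enumerate}
\item For every $p$-adic interval $I$ of length $p^{-r}$ with $0\leq r\leq L$, the blocks $(u,v)$ with $u\in I$ have total weight at most $p^{-sr}$. In particular $\sum_Wq\leq1$.
\item $\int-\log q(w_0(z))\,d\mu(z)=Lh(\mu)+o(L)$ as $L\to\infty$.
\end{enumerate}
\end{Claim}
\begin{proof}
For $w=(u,v)\in W$ let
\begin{equation*}
q(w)=\frac{\mu(D_L(w))}{M_L(u)},\qquad\text{where}\quad M_L(u)=\max_{0\leq r\leq L}\,p^{sr}P_1\mu(D_r(u))\in[1,p^{L}].
\end{equation*}
The blocks with $u\in I$ have total probability $P_1\mu(I)$, and each has $M_L(u)\geq p^{sr}P_1\mu(I)$. This gives (1). Next,
\begin{equation*}
-\log q(w_0(z))=-\log\mu(D_L(z))+\log M_L(x).
\end{equation*}
The first term has integral $Lh(\mu)+o(L)$ by \eqref{Eq SMB}. By \eqref{Eq SMB} for $P_1\mu$ and the choice of $s$, we have $\sup_LM_L(x)<\infty$ almost surely. So $\frac1L\int\log M_L\,d\mu\to0$ by bounded convergence.
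\end{proof}

\subsection{Riesz products over a single block}

\begin{Claim} \label{Claim Riesz}
There is a continuous function $\Psi=\Psi_L\geq0$ on $[1,m]$ such that
\begin{equation} \label{Eq one block}
\sum_{w=(u,v)\in W}q(w)\prod_{0\leq i<\ell}\big(1+\delta\cos2\pi(am^itu+\phi_i)\big)\leq\Psi(t)
\end{equation}
for all $t\in[1,m]$, all $0\leq\ell\leq L$ and all real phases $\phi_i$. Moreover $\int_1^m\Psi\leq C$, for a constant $C>0$ that does not depend on $L$.
\end{Claim}
\begin{proof}
Let $\hat q(\xi)=\sum_wq(w)e(\xi u)$. Write each cosine as the mean of two exponentials, expand the product, sum over $w$ and take absolute values. This gives \eqref{Eq one block} with
\begin{equation*}
\Psi(t)=\sum_{\sigma\in\{-1,0,1\}^L}(\delta/2)^{\sum_i|\sigma_i|}\,|\hat q(t\xi_\sigma)|,\qquad\xi_\sigma=a\sum_{i=0}^{L-1}\sigma_im^i.
\end{equation*}
Suppose that the last non-zero entry of $\sigma$ is $\sigma_i$. As $m\geq3$, we have $|\xi_\sigma|\geq m^i/2\geq p^i/2$. Put $r=\lceil i/2\rceil\leq L$. By Claim \ref{Claim weights}(1), applied to three adjacent intervals, the pairs $w,w'$ with $|u-u'|\leq p^{-r}$ have total $q\times q$ weight at most $3p^{-sr}$. For every other pair, the integral of $e(t\xi_\sigma(u-u'))$ over $[1,m]$ has modulus at most $(\pi|\xi_\sigma||u-u'|)^{-1}\leq p^{r-i}$. Hence
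\begin{equation*}
\int_1^m|\hat q(t\xi_\sigma)|^2dt=\sum_{w,w'}q(w)q(w')\int_1^me\big(t\xi_\sigma(u-u')\big)dt\leq3mp^{-sr}+p^{r-i}\leq4mp^{-si/2},
\end{equation*}
and $\int_1^m|\hat q(t\xi_\sigma)|\,dt\leq2mp^{-si/4}$ by Cauchy--Schwarz. The coefficients in $\Psi$ of all such $\sigma$ add up to $\delta(1+\delta)^i$, and the term $\sigma=0$ is at most $1$. Therefore
\begin{equation*}
\int_1^m\Psi\leq m+2m\sum_{i\geq0}\delta(1+\delta)^ip^{-si/4}=:C,
\end{equation*}
which is finite by the choice of $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem sums}}
Fix $\phi\in\mathbb{R}$ and, writing $t^+=\max(t,0)$, let
\begin{equation*}
f_k(z)=\cos2\pi(am^kx+bn^ky+\phi),\qquad\Lambda(z)=\limsup_{N\to\infty}\frac1N\Big(\sum_{k<N}f_k(z)\Big)^+.
\end{equation*}
It suffices to show that $\int\Lambda\,d\mu=0$, since the choices $\phi=0,\frac14,\frac12,\frac34$ then control the real and imaginary parts of our averages from both sides.

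Let $\theta=\log p/\log m$, an irrational number in $(0,1)$, and put
\begin{equation*}
k_j=\lceil jL\theta\rceil,\qquad t_j=m^{k_j}B^{-j}=m^{(-jL\theta\bmod1)}\in[1,m).
\end{equation*}
We attach to the block $w_j$ the times $k_j\leq k<k_{j+1}$, that is, those with $B^j\leq m^k<B^{j+1}$. There are at most $L$ of them.

\medskip
\textbf{Truncation} Let $(x_j,y_j)=\sum_{i<j}B^{-i}w_i$, so that $|x-x_j|,|y-y_j|\leq B^{-j}$. For $k_j\leq k<k_{j+1}$ define
\begin{equation} \label{Eq g}
g_k=\cos2\pi(am^kx_{j+1}+bn^ky_j+\phi)=\cos2\pi(am^{k-k_j}t_ju_j+\phi_k).
\end{equation}
The phase $\phi_k=am^kx_j+bn^ky_j+\phi$ depends only on $w_0,\dots,w_{j-1}$. Since $B^{-j}<Bm^{-k}$,
\begin{equation*}
|f_k-g_k|\leq2\pi|a|\,m^kB^{-j-1}+2\pi|b|\,B\,(n/m)^k.
\end{equation*}
The first term sums to at most $4\pi|a|$ over the times of each block. The second is summable over all $k$, because $n<m$. Thus
\begin{equation} \label{Eq truncation}
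\sum_{k<k_J}|f_k-g_k|\leq4\pi|a|J+O_L(1),
\end{equation}
where $O_L(1)$ is bounded independently of $J$.

\medskip
\textbf{Independent blocks} Consider the following positive functions of $(w_0,\dots,w_{J-1})\in W^J$:
\begin{equation*}
Q_J=\prod_{j<J}q(w_j),\qquad R_J=\prod_{k<k_J}(1+\delta g_k).
\end{equation*}
Sum $Q_JR_J$ over $w_{J-1}$, then over $w_{J-2}$, and so on. By \eqref{Eq g}, Claim \ref{Claim Riesz} applies at each stage, and gives
\begin{equation*}
\sum_{W^J}Q_JR_J\leq\prod_{j<J}\Psi(t_j)\leq\exp\sum_{j<J}\Psi(t_j).
\end{equation*}
Since $L\theta$ is irrational, Weyl's theorem yields
\begin{equation*}
\frac1J\sum_{j<J}\Psi(t_j)\longrightarrow\int_0^1\Psi(m^\tau)\,d\tau=\int_1^m\frac{\Psi(t)}{t\log m}\,dt<C.
\end{equation*}
Also $\sum_{W^J}Q_J\leq1$. Hence $\sum_{W^J}Q_J(1+R_J)\leq2e^{CJ}$ for all large $J$.

\medskip
\textbf{Returning to $\mu$} Now regard $Q_J$ and $R_J$ as functions of $z$. They are constant on each square $D_{JL}(z)$, and distinct squares of positive measure correspond to distinct elements of $W^J$. So for large $J$,
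\begin{equation*}
\int\frac{Q_J(z)\,(1+R_J(z))}{\mu(D_{JL}(z))}\,d\mu(z)\leq\sum_{W^J}Q_J(1+R_J)\leq2e^{CJ}.
\end{equation*}
By Markov's inequality and the Borel--Cantelli lemma, for almost every $z$ the integrand is at most $e^{(C+1)J}$ for all large $J$. We take logarithms and divide by $J$. By \eqref{Eq SMB}, $\frac1J\log\mu(D_{JL}(z))\to-Lh(\mu)$. By Birkhoff's theorem for $(T_p\times T_p)^L$, which need not be ergodic, $-\frac1J\log Q_J$ converges almost everywhere to a function $H_L$. Claim \ref{Claim weights}(2) gives $\int H_L\,d\mu=Lh(\mu)+o(L)$. We obtain, almost surely,
\begin{equation} \label{Eq upper}
\limsup_{J\to\infty}\frac1J\log(1+R_J)\leq C+1+H_L-Lh(\mu).
\end{equation}

On the other hand, $\log(1+t)\geq t-t^2$ for $|t|\leq\frac12$, so $\log R_J\geq\delta\sum_{k<k_J}g_k-\delta^2k_J$. Using $\log(1+R_J)\geq(\log R_J)^+$ and \eqref{Eq truncation}, we get
\begin{equation} \label{Eq lower}
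\log(1+R_J)\geq\delta\Big(\sum_{k<k_J}f_k\Big)^+-\delta^2k_J-4\pi|a|J-O_L(1).
\end{equation}
The sequence $k_J$ has bounded gaps and $|f_k|\leq 1$, so $\Lambda$ may be computed along $N=k_J$. As $k_J/J\to L\theta$, the bounds \eqref{Eq upper} and \eqref{Eq lower} give
\begin{equation*}
\delta L\theta\,(\Lambda-\delta)\leq4\pi|a|+C+1+H_L-Lh(\mu)\quad\text{almost surely}.
\end{equation*}
The integral of the right hand side is $o(L)$, while $\Lambda$ depends on neither $L$ nor $\delta$. Letting $L\to\infty$ we find that $\int\Lambda\,d\mu\leq\delta$, and $\delta$ can be taken arbitrarily small. \qed

\section{On the proof of Theorem \ref{Theorem main}} \label{Section main}
Put $n=p$ and $\rho=P_2\mu$ in part (1), and $\rho=\lambda$ in part (2). In both cases $n<m$. The characters of $\mathbb{T}^2$ are countable and span a dense subspace of $C(\mathbb{T}^2)$. So it suffices to check, for each non-zero $(a,b)\in\mathbb{Z}^2$, that $\mu$ almost surely
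\begin{equation*}
\frac1N\sum_{k<N}e(am^kx+bn^ky)\longrightarrow\int e(ax)\,d\lambda(x)\int e(by)\,d\rho(y).
\end{equation*}
By Claim \ref{Claim marginals}, both marginals of $\mu$ have positive entropy. If $a\neq0$, the right hand side is $0$ and this is Theorem \ref{Theorem sums}. Suppose $a=0$, so that $b\neq0$. In part (1) the assertion is Birkhoff's theorem for the ergodic measure $P_2\mu$. In part (2) it is Theorem \ref{Theorem sums} again, with the two coordinates exchanged and with $(n,1,b,0)$ in place of $(m,n,a,b)$. \qed

\medskip
The same deduction gives slightly more than was stated. Part (1) holds whenever $h(P_1\mu)>0$. Part (2) holds whenever both marginals have positive entropy, for any distinct $m,n\geq2$ that are independent of $p$.

\end{document}
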